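\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbH}{\mathbb H}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\calH}{\mathcal H}
\newcommand{\calR}{\mathcal R}
\newcommand{\calG}{\mathcal G}
\newcommand{\calF}{\mathcal F}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\brak}[1]{\left\langle#1\right\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Dispersive estimates on $\bbH^{n+1}$]{A short proof of dispersive estimates for Schr\"odinger operators on $\bbH^{n+1}$}
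\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the large-time dispersive estimates of Borthwick and Marzuola for scalar and matrix Schr\"odinger operators on $\bbH^{n+1}$, $n\ge1$. It applies to every bounded potential that lies in some $L^m$ with $m<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the large-time decay of solutions of
\[
i\partial_t u-\Delta u+Vu=0
\]
on hyperbolic space $\bbH^{n+1}$, $n\ge1$, for a bounded real potential $V$. The spectrum of $-\Delta$ is $[\frac{n^2}4,\infty)$. For $\re s>\frac n2$ we write
\[
R_0(s):=(-\Delta-s(n-s))^{-1},\qquad R_V(s):=(-\Delta+V-s(n-s))^{-1}.
\]
Poles of a continued resolvent are those of its matrix elements between functions in $C_0^\infty$, so they do not depend on the spaces in which the continuation is made. We denote by $P_c$ the projection onto the continuous spectral subspace, and set $\rho:=e^{-r}$, with $r$ the distance from a fixed origin.

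Borthwick and Marzuola \cite[Thm.~2]{BM} proved $t^{-3/2}$ decay from $L^1$ to $L^\infty$ when $R_V$ is regular at $\frac n2$ and $V\in\rho^\alpha L^\infty$ with $\alpha/n>1-\lfloor\frac{n+5}4\rfloor^{-1}$. Since $\rho^\alpha\in L^m$ for $m>n/\alpha$, the following statement contains theirs and allows every $\alpha>0$.

\begin{theorem}\label{scalar.thm}
Let $V\in L^m\cap L^\infty(\bbH^{n+1},\bbR)$ for some $m<\infty$. Then $R_V(s)$ continues meromorphically across the line $\re s=\frac n2$. If $s=\frac n2$ is not a pole, then
\[
\norm{e^{it(-\Delta+V)}P_c}_{L^1\to L^\infty}\le C_{n,V}\abs{t}^{-\frac32}\qquad\text{for }\abs t\ge1.
\]
\end{theorem}

The method also applies to the operators obtained by linearizing a nonlinear Schr\"odinger equation at a bound state. These have the form
\[
\calH:=\sigma_3\bigl(-\Delta-\tfrac{n^2}4+\mu\bigr)+W,\qquad \sigma_3:=\diag(1,-1),
\]
where $\mu>0$ and $W$ is a $2\times2$ matrix potential. The next result contains \cite[Thm.~3]{BM}. Its spectral hypothesis and the meaning of $P_c$ are spelled out in Section~\ref{matrix.sec}.

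\begin{theorem}\label{matrix.thm}
Let the entries of $W$ lie in $L^m\cap L^\infty(\bbH^{n+1})$ for some $m<\infty$. If $\calH$ has no eigenvalues or resonances in $(-\infty,-\mu]\cup[\mu,\infty)$, then
\[
\norm{e^{it\calH}P_c}_{L^1\to L^\infty}\le C_{n,\mu,W}\abs t^{-\frac32}\qquad\text{for }\abs t\ge1.
\]
\end{theorem}

The proof in \cite{BM} begins with uniform asymptotics of Legendre functions and a high-energy bound derived from the wave propagator. It then excludes embedded resonances and eigenvalues. Finally it estimates the terms of a long Born expansion, together with their derivatives in the spectral parameter, and the restriction on $\alpha$ comes from this last step. We replace these steps by three observations.
\begin{enumerate}
\item A crude polynomial bound for $R_0(s)$ suffices. The three-lines theorem combines it with the spectral theorem to give high-energy decay in a strip around the critical line.
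\item The spectral density is meromorphic, and it is integrable on the real axis, so it has no real poles. Embedded eigenvalues need not be excluded.
\item The spectral density solves the eigenvalue equation in each variable. Any $L^p\to L^{p'}$ bound for it therefore improves to an $L^1\to L^\infty$ bound, at a polynomial cost.
\end{enumerate}
One shift of contour then treats all frequencies together. Besides the classical formula for the kernel of $R_0(s)$, we use only textbook analysis, and no result of \cite{BM}.

Although the dispersive estimates do not need it, we end with a short proof of the absence statement in \cite[Thm.~1]{BM}. It shows that in the setting of \cite[Thm.~2]{BM}, $P_c$ is also the spectral projection of the whole interval $[\frac{n^2}4,\infty)$.

\begin{theorem}\label{absence.thm}
If $V\in\rho^\alpha L^\infty(\bbH^{n+1},\bbR)$ with $\alpha>0$, then $-\Delta+V$ has no eigenvalue above $\frac{n^2}4$, and $R_V(s)$ has no pole with $\re s=\frac n2$, $s\ne\frac n2$.
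\end{theorem}

For $V=0$, dispersive estimates are due to Banica \cite{Ban}, Anker--Pierfelice \cite{AP} and Ionescu--Staffilani \cite{IS}. Beceanu \cite{Bec} obtains them at all times on $\bbH^3$ for small Kato-class potentials. As in \cite{BM}, small times are not treated here.

Several of our tools have been used in related problems. Continuing the resolvent and deforming the contour, after projecting off all eigenfunctions, is Rauch's approach to local decay in $\bbR^3$ \cite{Rau}. Lemma~\ref{KS.lemma} is a case of the Kunze--Stein phenomenon \cite{KS}, proved in the manner of Herz \cite{Herz}. Much sharper $L^p\to L^{p'}$ bounds for the free spectral measure and for the free resolvent on the physical sheet, with $p$ near $2$, appear in \cite{CH,Chen,GL}. Galkowski and Smith \cite{GS} use a Phragm\'en--Lindel\"of argument to carry resolvent bounds off the physical sheet. The regularity of the spectral density at a threshold resonance is noted in \cite{BW} for $V\in C_0^\infty$.

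Sections~\ref{kernel.sec}--\ref{scalar.sec} contain the whole proof of Theorem~\ref{scalar.thm}. They deal in turn with the free kernel, the perturbed resolvent, the spectral resolution and the time integral. Theorem~\ref{matrix.thm} is proved in Section~\ref{matrix.sec} and Theorem~\ref{absence.thm} in Section~\ref{absence.sec}.

\section{Bounds for the free resolvent kernel}\label{kernel.sec}

Set $H_0:=-\Delta-\frac{n^2}4$ and $H:=H_0+V$. The shift changes the propagator only by a phase. We use the parameter $\lambda$ given by $s=\frac n2-i\lambda$, so that for $\im\lambda>0$,
\[
G_0(\lambda):=(H_0-\lambda^2)^{-1}=R_0(s),\qquad G(\lambda):=(H-\lambda^2)^{-1}=R_V(s).
\]
Let $\brak\lambda:=(1+\abs\lambda^2)^{1/2}$. For two points at distance $d=d(z,z')$, put
\[
k(z,z'):=\sinh^{-2}(d/2).
\]

\begin{lemma}\label{kernel.lemma}
Off the diagonal, the kernel of $R_0(s)$ is holomorphic in $\re s>\frac{n-1}2$. For each $\gamma>\frac{n-1}2$,
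\[
\abs{R_0(s;z,z')}\le C_\gamma\abs s^{\frac{n-1}2}k(z,z')^\gamma\qquad\text{for }\re s\ge\gamma.
\]
\end{lemma}

\begin{proof}
With $b=s-\frac{n-1}2$, the classical formula \cite[Prop.~2.2]{Pat} reads
\[
R_0(s;z,z')=\frac{\pi^{-\frac n2}2^{-2s-1}\Gamma(s)}{\Gamma(b+\frac12)\cosh^{2s}(d/2)}\;{}_2F_1\bigl(s,b;2b;\cosh^{-2}(d/2)\bigr).
\]
By Euler's integral for ${}_2F_1$ and the duplication formula, for $\re b>0$ this equals
\[
\frac{\Gamma(s)}{(4\pi)^{\frac{n+1}2}\Gamma(b)}\int_0^1\left(\frac{\tau(1-\tau)}{\tau+\sinh^2(d/2)}\right)^{s}\frac{d\tau}{(\tau(1-\tau))^{\frac{n+1}2}}.
\]
The fraction in parentheses is at most $1$ and at most $\tau(1-\tau)k$. So the integrand is bounded in modulus by $k^\gamma(\tau(1-\tau))^{\gamma-\frac{n+1}2}$, which is integrable. Stirling's formula gives $\Gamma(s)/\Gamma(b)=O(\abs s^{\frac{n-1}2})$.
\end{proof}

From now on $2<q<2+\frac2n$ and $\frac1p+\frac1q=1$.

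\begin{lemma}\label{KS.lemma}
If $\frac nq<\gamma<\frac n2$, the kernel $k^\gamma$ defines a bounded operator $L^p\to L^q$.
\end{lemma}

\begin{proof}
Let $\sigma=\gamma q/2$, so that $\frac n2<\sigma<\frac{n+1}2$. In half-space coordinates $z=(y,\xi)\in\bbR_+\times\bbR^n$, the volume element is $dz=y^{-n-1}dy\,d\xi$ and $k=4yy'/((y-y')^2+\abs{\xi-\xi'}^2)$. Integrating first in $\xi'$ gives
\[
\int k(z,z')^\sigma (y')^{\frac n2}\,dz'
=Cy^\sigma\int_0^\infty (y')^{\sigma-\frac n2-1}\abs{y-y'}^{n-2\sigma}dy'=C'y^{\frac n2},
\]
and the range of $\sigma$ makes the integrals converge. By Schur's test, $k^\sigma$ is bounded on $L^2$. For $h(z,z'):=\abs{f(z)g(z')}$, H\"older's inequality now gives
\[
\iint k^\gamma h\le\Bigl(\iint k^\sigma h^{\frac p2}\Bigr)^{\frac2q}\Bigl(\iint h^p\Bigr)^{1-\frac2q}\le C\norm f_p\norm g_p.\qedhere
\]
\end{proof}

Let $c:=(\frac n2+1)^2$ and $S:=(H_0+c)^{-1}=R_0(n+1)$.

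\begin{corollary}\label{free.cor}
{\rm(a)} For some $\delta_0>0$, the family $G_0(\lambda):L^p\to L^q$ is holomorphic on a neighborhood of $\{\im\lambda\ge-\delta_0\}$, and has norm $O(\brak\lambda^n)$ on that half-plane.

{\rm(b)} $S:L^a\to L^b$ is bounded if $1\le a\le b\le\infty$ and $\frac1a-\frac1b<\frac1{n+1}$. In particular, $S:L^p\to L^q$ is bounded.
\end{corollary}

\begin{proof}
(a) Take $\gamma\in(\frac nq,\frac n2)$ and $\delta_0<\frac n2-\gamma$. Since $\frac nq>\frac{n-1}2$, both lemmas apply. They give the bound, and holomorphy of the matrix elements follows by dominated convergence.

(b) By Lemma~\ref{kernel.lemma} with $\gamma=\frac n2$ and with $\gamma=n+1$, the kernel of $S$ is $O(d^{-n})$ for $d\le1$ and $O(e^{-(n+1)d})$ for $d\ge1$. Spheres of radius $d$ have area $C\sinh^nd$. Hence the kernel is in $L^u$ in each variable, uniformly in the other, for $1\le u<\frac{n+1}n$. Young's inequality for integral operators gives the claim, with $\frac1a-\frac1b=1-\frac1u$.
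\end{proof}

\section{Operator bounds for the resolvent}\label{operator.sec}

Write $V=vUv$, where $v:=\abs V^{1/2}$ and $U:=\sgn V$. Fix $q$ so close to $2$ that $v\in L^\ell$, where $\frac1\ell=\frac12-\frac1q$. Multiplication by $v$ is then bounded $L^2\to L^p$ and $L^q\to L^2$. Thus
\[
K(\lambda):=vG_0(\lambda)v
\]
is a holomorphic family of operators on $L^2$, of norm $O(\brak\lambda^n)$ for $\im\lambda\ge-\delta_0$. Put $\eta:=\delta_0/(4n+4)$.

\begin{lemma}\label{K.lemma}
For $\im\lambda\ge-\eta$, $K(\lambda)$ is compact and $\norm{K(\lambda)}\le C\brak\lambda^{-\frac12}$.
\end{lemma}

\begin{proof}
Let $\chi_R$ be the indicator function of $\{r\le R\}$. For $\im\lambda>0$, the operator $\chi_RK(\lambda)$ is compact by Rellich's theorem. It tends to $K(\lambda)$ in norm as $R\to\infty$, because $\norm{(1-\chi_R)v}_\ell\to0$. The image of $K(\lambda)$ modulo compact operators is therefore a holomorphic function that vanishes on an open set, and so it vanishes identically.

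For $\im\lambda>0$ and real $x$ we have $\abs{x-\lambda}\abs{x+\lambda}\ge\abs\lambda\im\lambda$. The spectral theorem then gives $\norm{K(\lambda)}\le C\brak\lambda^{-1}$ for $\im\lambda\ge\eta$.

Now fix $x\in\bbR$. The function $\zeta\mapsto e^{-\zeta^2}K(x+\zeta)$ is bounded on the strip $-\delta_0\le\im\zeta\le\eta$. Its norm is at most $C\brak x^n$ on the lower edge and $C\brak x^{-1}$ on the upper edge, with $C$ independent of $x$. For $\abs y\le\eta$, the three-lines theorem at $\zeta=iy$ yields
\[
\norm{K(x+iy)}\le C\brak x^{n\theta-(1-\theta)},\qquad \theta=\frac{\eta-y}{\eta+\delta_0}\le\frac1{2n+2}.
\]
The exponent is at most $-\frac12$.
\end{proof}

\begin{proposition}\label{G.prop}
The resolvent $G(\lambda):L^p\to L^q$ continues meromorphically to $\im\lambda>-\eta$. For large $\abs\lambda$ in this half-plane it has no poles, and its norm is $O(\brak\lambda^{2n})$.
\end{proposition}

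\begin{proof}
By Lemma~\ref{K.lemma}, $\norm{UK(\lambda)}\le\frac12$ for large $\abs\lambda$, and $(1+UK)^{-1}$ is meromorphic by the analytic Fredholm theorem. For $\im\lambda>0$, the identity $G=G_0-G_0VG$ gives
\begin{equation}\label{G.formula}
G=G_0-G_0v\,(1+UK)^{-1}\,UvG_0.
\end{equation}
The right side is the required continuation, and Corollary~\ref{free.cor}(a) bounds it.
\end{proof}

\section{Bounds for the spectral resolution}\label{spectral.sec}

On the strip $\abs{\im\lambda}<\eta$, define the even meromorphic function
\[
F(\lambda):=\frac{\lambda}{2\pi i}\bigl[G(\lambda)-G(-\lambda)\bigr].
\]

\begin{lemma}\label{stone.lemma}
$F$ has no real poles. For $f,g\in C_0^\infty$ and bounded continuous $\varphi$,
\begin{equation}\label{stone}
\brak{\varphi(H)P_cf,g}=\int_{\bbR}\varphi(\lambda^2)\brak{F(\lambda)f,g}d\lambda.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ consist of $0$ and the squares of the poles of $G$ in $\im\lambda\ge0$. This set is finite by Proposition~\ref{G.prop}. The function $\brak{(H-\zeta)^{-1}f,f}$ extends continuously to $\bbR\setminus Z$ from above and from below. Its jump is zero at $\zeta<0$, and is $\brak{[G(\lambda)-G(-\lambda)]f,f}$ at $\zeta=\lambda^2$, $\lambda>0$.

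By Stone's formula, the spectral measure of $f$ is absolutely continuous on $\bbR\setminus Z$, with density $(2\pi i)^{-1}$ times the jump. The rest of the measure is carried by $Z$, so it is pure point and is exactly what $P_c$ removes. Substituting $\zeta=\lambda^2$ and using that $F$ is even, we obtain \eqref{stone} for $g=f$, with an absolutely convergent integral.

In particular, the meromorphic function $\brak{F(\lambda)f,f}$ is integrable over $\bbR$, so it has no real pole. Polarization and the density of $C_0^\infty$ in $L^p$ finish the proof.
\end{proof}

\begin{proposition}\label{F.prop}
For some $\delta\in(0,\frac13]$, $F$ is holomorphic on a neighborhood of the strip $\abs{\im\lambda}\le\delta$, and on this strip
\[
\norm{F(\lambda)}_{L^1\to L^\infty}\le C\brak\lambda^{6n+5}.
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{G.prop}, $F$ has finitely many poles in $\abs{\im\lambda}\le\eta/2$, and by Lemma~\ref{stone.lemma} none is real. So a thinner closed strip contains no poles, and on it $\norm{F(\lambda)}_{L^p\to L^q}\le C\brak\lambda^{2n+1}$.

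Let $D$ be multiplication by $\lambda^2+c-V$, so that $H_0+c=(H-\lambda^2)+D$. For $\im\lambda>0$ it follows that
\[
G=S+SDG=S+GDS.
\]
These are identities between meromorphic families of operators $L^p\to L^q$, so they persist for $\im\lambda>-\eta$. Subtract the same identities at $-\lambda$. As $S$ and $D$ are unchanged by $\lambda\mapsto-\lambda$, we get $F=SDF=FDS$, and hence
\begin{equation}\label{smoothing}
F=(SD)^{n+1}F\,(DS)^{n+1}.
\end{equation}
On every Lebesgue space, $D$ has norm $O(\brak\lambda^2)$. Apply Corollary~\ref{free.cor}(b) $n+1$ times, lowering the reciprocal exponent by $\frac1{q(n+1)}$ each time. This shows that $(DS)^{n+1}:L^1\to L^p$ and $(SD)^{n+1}:L^q\to L^\infty$ have norms $O(\brak\lambda^{2n+2})$. The bound follows from \eqref{smoothing}.
\end{proof}

\section{The dispersive estimate for scalar operators}\label{scalar.sec}

In the next lemma the factor containing $\varepsilon$ only serves to make the integral converge. The scalar case uses $\mu=0$.

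\begin{lemma}\label{contour.lemma}
Let $0<\delta\le\frac13$ and $N\ge0$. Suppose that $\Phi$ is even and holomorphic on a neighborhood of the strip $\abs{\im\lambda}\le\delta$, that $\Phi(0)=0$, and that $\abs{\Phi(\lambda)}\le A\brak\lambda^N$ on the strip. Then for $\varepsilon>0$, $\mu\ge0$ and $\abs t\ge1$,
\[
\abs{\int_\bbR e^{it\lambda^2-\varepsilon(\mu+\lambda^2)^2}\Phi(\lambda)\,d\lambda}\le C_{\delta,N}A\abs t^{-\frac32}.
\]
\end{lemma}

\begin{proof}
The function $\Phi(\lambda)/\lambda^2$ is holomorphic. The maximum principle on $\abs\lambda\le\delta$ therefore gives $\abs{\Phi(\lambda)}\le CA\abs\lambda^2\brak\lambda^N$ throughout the strip. The integrand decays rapidly in the strip, so we may move the contour to
\[
\lambda=x+i\delta\,(\sgn t)\,x/\!\brak x,\qquad x\in\bbR.
\]
There $\abs{\arg\lambda^2}\le2\arctan\frac13<\frac\pi4$, so $\re(\mu+\lambda^2)^2\ge0$. Also
\[
|e^{it\lambda^2}|=e^{-2\delta\abs tx^2/\brak x}\le e^{-\delta\abs t\min(x^2,\abs x)}.
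\]
The integral is thus at most
\[
CA\int_0^1x^2e^{-\delta\abs tx^2}dx+CA\int_1^\infty x^{N+2}e^{-\delta\abs tx}dx\le CA\bigl(\abs t^{-\frac32}+\abs t^{-N-3}\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{scalar.thm}]
The continuation was obtained in Proposition~\ref{G.prop}. If $G$ has no pole at $\lambda=0$, then $F(0)=0$. For $f,g\in C_0^\infty$, Proposition~\ref{F.prop} allows us to apply Lemma~\ref{contour.lemma} to $\Phi=\brak{Ff,g}$, with $A=C\norm f_1\norm g_1$. By \eqref{stone},
\[
\bigl|\bigl\langle e^{itH-\varepsilon H^2}P_cf,g\bigr\rangle\bigr|\le C\abs t^{-\frac32}\norm f_1\norm g_1,
\]
uniformly in $\varepsilon$. Let $\varepsilon\to0$ and use the density of $C_0^\infty$.
\end{proof}

\begin{remark}
The threshold hypothesis was used only to get $F(0)=0$. Without it, apply Lemma~\ref{contour.lemma} to $F-F(0)$ and evaluate the remaining Fresnel integral. For $t\ge1$ the result is
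\[
e^{itH}P_c=e^{i\pi/4}\sqrt{\pi/t}\;F(0)+O_{L^1\to L^\infty}(t^{-\frac32}),\qquad F(0)=\frac1{\pi i}\operatorname*{Res}_{\lambda=0}G(\lambda).
\]
So the rate $t^{-3/2}$ holds exactly when this residue vanishes.
\end{remark}

\section{The dispersive estimate for matrix operators}\label{matrix.sec}

Write $W=vUv$, where $v:=\abs W^{1/2}$ is scalar and $U$ is a matrix with $\abs U\le1$. Choose $q$ and $\eta$ for this $v$ as in Section~\ref{operator.sec}. Let $\Sigma:=(-\infty,-\mu]\cup[\mu,\infty)$ and $\calR(\zeta):=(\calH-\zeta)^{-1}$. When $W=0$, the resolvent at $\zeta\notin\Sigma$ is
\[
\calR_0(\zeta)=\diag\bigl(G_0(i\sqrt{\mu-\zeta}),\,-G_0(i\sqrt{\mu+\zeta})\bigr).
\]
At $\zeta=\pm(\mu+\lambda^2)$ with $\im\lambda>0$ small, its entries are $G_0(\lambda)$ and $G_0(i\sqrt{2\mu+\lambda^2})$, up to sign and order. Both continue holomorphically to the strip $\abs{\im\lambda}<\min(\eta,\sqrt\mu)$.

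Corollary~\ref{free.cor} and Lemma~\ref{K.lemma} apply to each entry, so we can use \eqref{G.formula} with $\calR_0$ in place of $G_0$. It shows that $\calR$ is meromorphic on $\bbC\setminus\Sigma$, and that
\[
\calG_\pm(\lambda):=\calR(\pm(\mu+\lambda^2))
\]
continues meromorphically from the upper half of the strip to all of it. Outside a bounded set, $\calR$ and $\calG_\pm$ have no poles and are polynomially bounded as operators $L^p\to L^q$. In particular, the poles of $\calR$ accumulate neither at $\Sigma$ nor at infinity, so they are finite in number. With $P_j$ their Riesz projections, we define $P_c:=1-\sum_jP_j$.

As in \cite{BM}, the hypothesis of Theorem~\ref{matrix.thm} means that the resolvent has boundary values on $\Sigma$, from both sides and at the endpoints. That is, $\calG_\pm$ have no real poles. Hence
\[
\calF_\pm(\lambda):=\pm\frac\lambda{2\pi i}\bigl[\calG_\pm(\lambda)-\calG_\pm(-\lambda)\bigr]
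\]
are even, holomorphic on a thinner strip, and zero at $\lambda=0$.

Stone's formula is replaced by the following version of a representation due to Erdo\u gan and Schlag \cite{ES}.

\begin{lemma}\label{rep.lemma}
Under the hypotheses of Theorem~\ref{matrix.thm}, for $f,g\in C_0^\infty$,
\[
\brak{e^{it\calH}P_cf,g}=\lim_{\varepsilon\to0}\sum_\pm\int_\bbR e^{\pm it(\mu+\lambda^2)-\varepsilon(\mu+\lambda^2)^2}\brak{\calF_\pm(\lambda)f,g}d\lambda.
\]
\end{lemma}

\begin{proof}
Since $\calH-W$ is self-adjoint, $\norm{e^{i\tau\calH}}\le e^{\abs\tau\norm W_\infty}$ on $L^2$. Fix $b>\norm W_\infty$. Then $\calR(\zeta)$ equals $i\int_{-\infty}^0e^{i\tau(\calH-\zeta)}d\tau$ on $\bbR+ib$, and $-i\int_0^\infty e^{i\tau(\calH-\zeta)}d\tau$ on $\bbR-ib$. With $\psi(\zeta):=e^{it\zeta-\varepsilon\zeta^2}$, Fubini's theorem gives
\[
\frac1{2\pi i}\Bigl(\int_{\bbR+ib}-\int_{\bbR-ib}\Bigr)\psi(\zeta)\calR(\zeta)\,d\zeta
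=\frac1{\sqrt{4\pi\varepsilon}}\int_\bbR e^{-\frac{(\tau-t)^2}{4\varepsilon}}e^{i\tau\calH}\,d\tau.
\]
The right side tends strongly to $e^{it\calH}$ as $\varepsilon\to0$.

On the left, take the matrix element between $f$ and $g$ and move both lines to the real axis. This is allowed because $\brak{\calR(\zeta)f,g}$ grows polynomially and extends continuously to each side of $\Sigma$. The poles contribute $\sum_j\brak{\psi(\calH)P_jf,g}$, which tends to $\brak{e^{it\calH}(1-P_c)f,g}$. What remains is
\[
\frac1{2\pi i}\int_\Sigma\psi(\zeta)\brak{[\calR(\zeta+i0)-\calR(\zeta-i0)]f,g}d\zeta.
\]
The substitutions $\zeta=\pm(\mu+\lambda^2)$ turn this into the stated sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{matrix.thm}]
Set
\[
D_1:=c-\mu-\sigma_3(W-\zeta),\qquad D_2:=c-\mu-(W-\zeta)\sigma_3.
\]
Then $H_0+c=\sigma_3(\calH-\zeta)+D_1=(\calH-\zeta)\sigma_3+D_2$, and so
\[
\calR=S\sigma_3+SD_1\calR=\sigma_3S+\calR D_2S.
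\]
Put $\zeta=\pm(\mu+\lambda^2)$, continue in $\lambda$, and subtract the same identities at $-\lambda$. As in \eqref{smoothing}, we find
\[
\calF_\pm=(SD_1)^{n+1}\calF_\pm(D_2S)^{n+1}.
\]
Therefore $\calF_\pm:L^1\to L^\infty$ is polynomially bounded on a strip. Lemma~\ref{contour.lemma} bounds both integrals in Lemma~\ref{rep.lemma} by $C\abs t^{-3/2}\norm f_1\norm g_1$.
\end{proof}

\section{Embedded eigenvalues and resonances}\label{absence.sec}

Nothing above depends on this section. We use an energy function of the kind introduced by Kato \cite{Kato} and applied in negative curvature by Donnelly \cite{Don}. As in \cite{FH,Maz}, we show that an eigenfunction decays faster than every exponential and then that it vanishes. In half-space coordinates, one inequality does both.

\begin{proof}[Proof of Theorem~\ref{absence.thm}]
Let $\lambda\ne0$ be real. If $\lambda^2$ is not an eigenvalue of $H$, the spectral theorem gives $\varepsilon G(\lambda+i\varepsilon)\to0$ strongly as $\varepsilon\downarrow0$, so $\lambda$ is not a pole. It therefore suffices to show that $Hu=\lambda^2u$ with $u\in H^2(\bbH^{n+1})$ implies $u=0$.

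Use half-space coordinates with $y=e^{-x}$ and origin at $(y,\xi)=(1,0)$. Then $r\ge\abs x$, so $\abs V\le Ce^{-\alpha\abs x}$. For $\tau\ge0$, set $w:=e^{\tau x}y^{-n/2}u$ and $\kappa^2:=\tau^2+\lambda^2$. With primes denoting $x$-derivatives, the equation becomes
\[
w''=2\tau w'-e^{-2x}\Delta_\xi w-\kappa^2w+Vw.
\]
Taking norms in $L^2(\bbR^n,d\xi)$, define
\[
E_\pm(x):=\norm{w'}^2+\kappa^2\norm w^2\pm e^{-2x}\norm{\nabla_\xi w}^2.
\]
Since $w$ is in $H^2$ on each slab $\abs x\le R$, the function $E_-$ is locally absolutely continuous. The equation gives
\[
E_-'=4\tau\norm{w'}^2+2e^{-2x}\norm{\nabla_\xi w}^2+2\re\brak{Vw,w'}.
\]

Suppose that $E_+\in L^1(\bbR)$, as is the case for $\tau=0$. Let $\beta:=\min(\alpha,\frac12)$ and $\omega:=e^{2\beta x}/(1+\varepsilon e^{2\beta x})$. This weight is bounded, $0<\omega'\le\omega$, and $2\omega^2/\omega'=e^{2\beta x}/\beta$. Hence
\[
(\omega E_-)'\ge\omega'E_+-2\omega\norm{Vw}\norm{w'}\ge\tfrac12\omega'E_+-\beta^{-1}e^{2\beta x}\norm{Vw}^2.
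\]
Because $\abs{E_-}\le E_+$, the product $\omega E_-$ tends to zero along some sequences $x\to\pm\infty$. Integrate between such points and let $\varepsilon\to0$. By monotone convergence,
\begin{equation}\label{carleman}
\beta^2\int e^{2\beta x}E_+\,dx\le\int e^{2\beta x}\norm{Vw}^2dx.
\end{equation}
The right side is finite, since $e^{\beta x}V$ is bounded and $\kappa>0$. So $E_+\in L^1$ also holds with $\tau+\beta$ in place of $\tau$. By induction, \eqref{carleman} holds, with finite sides, for $\tau=0,\beta,2\beta,\dots$. It implies
\[
\beta^2\kappa^2\int e^{2\beta x}\norm w^2dx\le\norm V_\infty^2\int e^{2\beta x}\norm w^2dx<\infty,
\]
which forces $w=0$ once $\beta\tau>\norm V_\infty$.
\end{proof}

\end{document}
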